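\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\widetilde{\mathcal U}}
\newcommand{\ov}{\overline}
\newcommand{\ddc}{{\rm dd}^c}
\newcommand{\cht}{\widetilde{\ch}_g}
\newcommand{\Tdt}{\widetilde{\Td}_g}

\begin{document}

\title{Classification of equivariant torsion classes\\ for arbitrary morphisms of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
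\maketitle

\textbf{Abstract.} S. Tang characterized Bismut's equivariant singular Bott-Chern classes by axioms, for closed immersions of projective manifolds and automorphisms of finite order. We solve the corresponding problem for all morphisms of projective manifolds and for holomorphic isometries of any order. For linearizable actions, in particular in finite order, the theories are classified by an additive genus and exactly one of them is homogeneous. In general uniqueness is false. There is a second invariant, a distribution on flat line bundles over simple abelian varieties, and the two invariants give a complete classification. We identify the theories which yield Bismut's currents and the equivariant analytic torsion.

\section{Introduction}
Let $f:X\to Y$ be a morphism of projective manifolds which commutes with a holomorphic isometry $g$, and let $F$ be an equivariant coherent sheaf on $X$. The Lefschetz-Riemann-Roch theorem computes the equivariant Chern character of the derived direct image $f_*F$ in the cohomology of the fixed point manifold $Y_g$. After metrics have been chosen, it says that the equation
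\[
\ddc T=\ch_g(\ov{f_*F})-f_{g*}\big(\Td_g(\ov{Tf})\ch_g(\ov F)\big)
\]
can be solved by a current $T$ on $Y_g$. Analysis singles out a solution in two cases. For closed immersions it is, up to sign, the singular Bott-Chern current of J.-M. Bismut \cite{Bi}. For submersions it is the equivariant torsion form of X. Ma \cite{Ma}. One would like to know how far formal properties determine these solutions, and whether they belong to one theory defined for all morphisms.

For $g=1$, J. I. Burgos Gil and R. Li\c{t}canu \cite{BL} classified the theories for closed immersions, and showed that a condition of homogeneity selects one of them. S. Tang \cite[Theorems 6.1, 8.6 and 8.15]{T1} did the same for closed immersions and $g$ of finite order, and identified the homogeneous theory with that of Bismut. Burgos Gil, G. Freixas i Montplet and Li\c{t}canu \cite{BFL2} then treated all projective morphisms for $g=1$. Their axioms include the projection formula and transitivity, which tie the different morphisms together. They mention the equivariant case as a project for the future.

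In this paper we remove both the restriction to closed immersions and the restriction to finite order. Let $\Gamma$ be a cyclic group, finite or infinite, with generator $g$. We consider all projective manifolds on which $\Gamma$ acts holomorphically and preserves some hermitian metric. Thus $g$ may be any element of any compact Lie group of automorphisms. A \emph{theory of equivariant torsion classes} chooses a solution $T$ for all $f$ and $F$, subject to the anomaly formulae, functoriality, the projection formula and transitivity (Section 4). We call a manifold \emph{linear} if it embeds equivariantly in the projective space of a unitary representation of $\Gamma$.

\begin{thm}\label{main}
(i). The theories of equivariant torsion classes are in bijection, $(S,d)\mapsto T^{S,d}$, with the pairs formed by an equivariant additive genus $S$ (Definition~\ref{genus}) and a distribution $d$ (Definition~\ref{dist}). The theory $T^{S,d}$ is homogeneous if and only if $S=0$.

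(ii). The theories defined on linear manifolds are classified by $S$ alone, and exactly one of them is homogeneous. If $\Gamma$ is finite, all the manifolds are linear.

(iii). If $\Gamma$ is infinite, the homogeneous theories form an affine space of infinite dimension. They all agree on closed immersions.

(iv). On closed immersions, $T^{0,d}$ is the opposite of Bismut's current. If $R_g$ is Bismut's genus, then $T^{R_g,0}$ gives the equivariant Ray-Singer torsion of every equivariant hermitian vector bundle. It gives Ma's torsion forms for submersions of linear manifolds and bundles without higher direct images.
\end{thm}

For linear manifolds we reverse the order of \cite{T1}. There a concentration formula is a consequence of the theory. Here we take it as a definition, and use the localization theorem of R. W. Thomason \cite{Th}, for $K_0$ and $K_1$, to build everything from the non-equivariant theory on the fixed point manifolds. The uniqueness argument uses the deformation to the normal cone, as in \cite{BL,T1}, and the diagonal of projective space, as in \cite{BFL2}. For the other manifolds the localization theorem fails, and we replace it by the Fourier-Mukai transform. This is the source of the distributions, which have no counterpart in the earlier works. We make no claim about non-projective manifolds.

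\section{Equivariant secondary characteristic classes of complexes}
From now on a manifold is a projective manifold, possibly disconnected, with an action of $\Gamma$ as above. Morphisms are equivariant, and $\iota_X:X_g\to X$ denotes the inclusion of the fixed point manifold, with normal bundle $N_X$. We identify a character of $\Gamma$ with its value $\zeta\in\C^*$ at $g$, and we write $\C_\zeta$ for the corresponding representation.

Let $\Coh(X)$ be the category of $\Gamma$-equivariant coherent sheaves, and let $K_n(X)$ be its $K$-groups. Let $D(X)$ be the bounded derived category of equivariant $\OO_X$-modules with coherent cohomology. Direct images, inverse images and tensor products are derived. The groups $K_n(X)$ are modules over the group ring $\RR$ of ${\rm Hom}(\Gamma,\C^*)$. We denote by $\rho$ the kernel of $\RR\to\C$, $[\zeta]\mapsto\zeta$. Every complex vector space is a module over the local ring $\RR_\rho$.

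We put $\ddc=\frac{\ov\partial\partial}{2\pi i}$. Let $\UU(X_g)$ be the space of sums of $(p,p)$-currents modulo ${\rm Im}\,\partial+{\rm Im}\,\ov\partial$. The kernel of $\ddc$ on this space is $H(X_g):=\bigoplus_pH^{p,p}(X_g)$. If $\alpha$ is smooth, then
\begin{equation}\label{parts}
\alpha\cdot\ddc\beta=\ddc\alpha\cdot\beta\quad\text{in }\UU(X_g).
\end{equation}

For $F\in D(X)$, the complex $\iota_X^*F$ is the direct sum of its generalized eigencomponents $F_\zeta$. A \emph{metric} on $F$ is a hermitian structure on each $F_\zeta$ in the sense of \cite{BFL1}, trivial for almost all $\zeta$. Such a structure is represented by an isomorphism, in the derived category of $X_g$, with a bounded complex of hermitian vector bundles. A complex of equivariant hermitian vector bundles has an obvious metric. We put $\ch_g(\ov F)=\sum_\zeta\zeta\ch(\ov F_\zeta)$. Applying \cite{BFL1} to each eigencomponent gives the following facts.

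(a). A distinguished triangle $\varepsilon:\ov F_1\to\ov F_2\to\ov F_3$ has a smooth Bott-Chern class $\cht(\varepsilon)\in\UU(X_g)$ with
\[
\ddc\cht(\varepsilon)=\ch_g(\ov F_1)-\ch_g(\ov F_2)+\ch_g(\ov F_3).
\]
It extends the class of a short exact sequence of bundles and commutes with pull-backs. It is additive in octahedra and in $3\times3$ diagrams, and tensoring with $\ov M$ multiplies it by $\ch_g(\ov M)$.

(b). Metrics on two vertices of $\varepsilon$ \emph{induce} a metric on the third, by the hermitian cone construction, and then $\cht(\varepsilon)=0$. Hence metrics on the graded pieces of a finite filtration of $F$, for instance on its cohomology sheaves, induce a metric on $F$. For metrics induced from cohomology sheaves, $\cht(\varepsilon)$ is the class of the long exact sequence. In particular an automorphism which is the identity on cohomology sheaves has class zero.

(c). The same holds multiplicatively for the Todd form. Recall that if $\ov N|_{X_g}=\ov N_g\oplus\ov N_\perp$ is the decomposition of a bundle into its fixed and moving parts, then
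\[
\Td_g^{-1}(\ov N)=\Td^{-1}(\ov N_g)\,\lambda(\ov N_\perp),\qquad
\lambda(\ov N_\perp):=\sum_k(-1)^k\ch_g(\wedge^k\ov N_\perp^\vee).
\]

We write $\ov f$ for a morphism $f:X\to Y$ with a metric on its tangent complex $Tf=[TX\to f^*TY]$, and we set
\[
\ov f_\flat(\alpha)=f_{g*}\big(\Td_g(\ov{Tf})\,\alpha\big).
\]
A composition $\ov l\circ\ov f$ carries the induced metric, so that $(\ov l\circ\ov f)_\flat=\ov l_\flat\ov f_\flat$. Two metrics $\ov f_1,\ov f_2$ on $f$ have a secondary class $\Tdt(\ov f_1,\ov f_2)$, whose $\ddc$ is the first Todd form minus the second. In cohomology we omit the bars.

Finally, let $u:Y'\to Y$ be transversal to $f$. Taking invariant tangent vectors, we see that $u_g$ is transversal to $f_g$. Consider a class in $\UU(Y_g)$ whose $\ddc$ has its wave front set in the normal directions of $f_g$. It has a representative with the same property and a well-defined pull-back by $u_g$, and such pull-backs commute with direct images in transversal squares; see \cite[Section 3]{T1} and \cite[Section 2]{BFL2}.

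\section{Algebro-geometric preliminaries}
An \emph{elementary variety} is a pair $(A,t)$, where $A$ is a simple abelian variety on which $g$ acts as the translation by a point $t$ of infinite order. There are none if $\Gamma$ is finite.

\begin{lem}\label{dich}
Suppose that $X\ne\emptyset$ and that $\Gamma$ permutes its components transitively. Then either $X$ is linear or $X$ admits a morphism to an elementary variety, but not both.
\end{lem}
\begin{proof}
The closure $G$ of the image of $\Gamma$ in ${\rm Aut}(X)$ is compact. Choose $m\geq1$ such that $g^m$ topologically generates $G^0$. Then $g^m$ acts on the Albanese variety of each component by a translation.

Suppose that this translation has infinite order. It still has infinite order in some simple quotient $A$. Identifying the components by powers of $g$, we get a holomorphic map $a_0:X\to A$ with $a_0\circ g^m=a_0+t$ and $t$ of infinite order. The map $a=\sum_{k=0}^{m-1}a_0\circ g^k$ satisfies $a\circ g=a+t$.

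Otherwise $G^0$ acts trivially on the Albanese varieties. The kernel of the action of ${\rm Aut}^0(X)$ on them is a linear algebraic group \cite{Mat}, so the Zariski closure of $G$ is linear. Therefore $X$ has a $G$-linearized very ample line bundle \cite{Su}, and $X$ is linear.

On a linear manifold some positive power of $g$ lies in an algebraic torus, and has a fixed point by Borel's theorem. So the two cases exclude each other.
\end{proof}

Every manifold is thus the disjoint union of a linear part and a part without fixed points, which we call \emph{non-linear}. Morphisms send linear parts into linear parts. Linear manifolds are stable under products, submanifolds, blowing up, and projective bundles of equivariant hermitian vector bundles. On a linear manifold $K_0$ is generated by vector bundles, since a sheaf $F$ is a quotient of $H^0(F(m))\otimes\OO(-m)$ for large $m$.

The next lemma is the concentration theorem of \cite{Th}. We include a proof, because $\Gamma$ may be infinite.

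\begin{lem}\label{conc}
Let $X$ be linear, and let $\EE$ be the category of vector bundles on $X_g$ with a diagonalizable action of $\Gamma$. Then $\iota_{X*}:K_n(\EE)_\rho\to K_n(X)_\rho$ is bijective for all $n$.
\end{lem}
\begin{proof}
By the d\'evissage and resolution theorems \cite{Q}, $K_n(\EE)$ is the $K$-theory of the Serre subcategory of sheaves supported on $X_g$. By the localization theorem, it suffices to show that the $K$-groups of the quotient category vanish at $\rho$.

Embed $X$ in $\PP(V)$, with $V=\bigoplus V_\zeta$, and let $y$ be the operator $\otimes\,\OO(-1)$. The Koszul complex of $\PP(V_\zeta)\subset\PP(V)$ is exact on $X\setminus X_g$. By the additivity theorem,
\[
q_\zeta(y)=\prod_{\zeta'\ne\zeta}(1-[\zeta']^{-1}y)^{\dim V_{\zeta'}}
\]
annihilates the $K$-groups of the quotient. The polynomials $1-[\zeta]^{-1}y$ are pairwise comaximal in $\RR_\rho[y]$, so the $q_\zeta$ generate the unit ideal.
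\end{proof}

\begin{lem}\label{diag}
Let $V$ be a unitary representation of dimension $n$, let $P=\PP(V)$ and $Q=V/\OO(-1)$. In the following, $0\le k<n$.

(i). The diagonal of $P\times P$ has a resolution by the bundles $\OO(-k)\boxtimes\wedge^kQ^\vee$, and $K_0(P\times Y)$ is generated by the $\OO(-k)\boxtimes M$ with $M\in D(Y)$.

(ii). The classes $\ch_g(\wedge^kQ^\vee)$ are linearly independent in $H(P_g)$.
\end{lem}
\begin{proof}
The resolution is Beilinson's, namely the Koszul complex of the tautological section of $\OO(1)\boxtimes Q$. It is equivariant, and using it as the kernel of the identity functor gives (i). The class $\ch_g(\wedge^kQ^\vee)$ is a polynomial of degree exactly $k$ in $z=\ch_g(\OO(1))$. On $\PP(V_\zeta)$ we have $z=\zeta^{-1}e^{c_1(\OO(1))}$. So the minimal polynomial of $z$ is $\prod(z-\zeta^{-1})^{\dim V_\zeta}$, which has degree $n$.
\end{proof}

Let $\Gamma=\Z$ act on an abelian variety $B\neq0$ by a translation. A \emph{flat line bundle} on $B$ will mean an element of $\Pic^0(B)$ with an equivariant structure. Every element of $\Pic^0(B)$ has such structures, and any two differ by a unique constant. We write $H_L=R\Gamma(B,L)$. This complex vanishes unless $L\cong\OO\otimes\C_\zeta$, and translations act trivially on $H^q(B,\OO)$. Hence in all cases
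\begin{equation}\label{chi}
\ch_g(H_L)=0.
\end{equation}
The following is a variant, with parameters, of Mukai's description of homogeneous bundles \cite{Mu}.

\begin{lem}\label{FM}
Let $g$ act on $B$ by a translation $t$ whose multiples are Zariski dense, and let $Y$ be linear. Choose a flat line bundle $L_\xi$ over each point $\xi$ of $\widehat B=\Pic^0(B)$. Then the exact functor
\[
\EE=\bigoplus_{\xi}\Coh(Y)\to\Coh(B\times Y),\qquad (M_\xi)\mapsto\bigoplus L_\xi\boxtimes M_\xi,
\]
induces isomorphisms on all $K$-groups. Every sheaf in $\Coh(B\times Y)$ has a finite filtration with quotients in its image.
\end{lem}
\begin{proof}
The Poincar\'e bundle $\mathcal P$ defines an equivalence $\Psi$ from the non-equivariant derived category of $\widehat B\times Y$ to that of $B\times Y$ \cite{Mu}. Let $g$ act trivially on $\widehat B$, and let $\mathcal P_t$ be the line bundle on $\widehat B$ given by $t$. We have $g^*\Psi(C)\cong\Psi(g^*C\otimes\mathcal P_t)$ naturally in $C$. So an equivariant structure on a sheaf $\Psi(C)$ is the same as an isomorphism $\theta:g^*C\otimes\mathcal P_t\to C$.

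Let $Z$ be an irreducible component of the support of a cohomology sheaf $C'$ of $C$. We claim that $Z$ maps to a point of $\widehat B$. Some power $g^m$ preserves $Z$ and generates a Zariski dense subgroup of an algebraic torus acting on $Y$. Let $\widetilde Z\to Z$ be a projective resolution equivariant under this torus. The ordinary inverse image of $C'$ on $\widetilde Z$ has rank $r>0$, and its determinant $J$ satisfies $g^{m*}J\otimes\mathcal P_{mrt}\cong J$. An algebraic torus acts trivially on $\Pic(\widetilde Z)$. Thus the homomorphism $B=\Pic^0(\widehat B)\to\Pic^0(\widetilde Z)$ kills $mrt$. By density it is zero, which proves the claim.

The functor $\Psi$ is exact and faithful on sheaves whose support has finite image in $\widehat B$. Hence $C$ is itself such a sheaf, and $\Coh(B\times Y)$ is equivalent to the category of pairs $(C,\theta)$ of this kind. The category $\EE$ corresponds to the pairs killed by the ideal of a finite reduced subscheme of $\widehat B$. These are stable under subobjects and quotients, and the powers of such an ideal give the required filtration. We conclude by d\'evissage.
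\end{proof}

\section{Equivariant torsion classes}
A \emph{relative metrized complex} is a triple $\ov\Xi=(\ov f,\ov F,\ov E)$, where $f:X\to Y$ is a morphism, $F\in D(X)$ and $E=f_*F$, and the three metrics are arbitrary. The equivariant hermitian embedded vector bundles of \cite{T1} are examples.

We shall use the Koszul construction with the following notations. For an equivariant hermitian vector bundle $\ov N$ on $X$, let $\pi:P=\PP(N\oplus\OO)\to X$ be the projection, $s$ the zero section and $\ov Q$ the tautological quotient bundle. The Koszul complex $\wedge^\bullet\ov Q^\vee$ resolves $s_*\OO_X$. We put $K(\ov N)=(\ov s,\ov\OO_X,\wedge^\bullet\ov Q^\vee)$, with $\ov{Ts}=\ov N[-1]$. The manifold $P_g$ is the disjoint union of $P_0=\PP(N_g\oplus\OO)$ and of the $\PP(N_\zeta)$ with $\zeta\ne1$.

\begin{defn}
A \emph{torsion function} for $f$ attaches a class $T_f(\ov\Xi)\in\UU(Y_g)$ to each $\ov\Xi=(\ov f,\ov F,\ov E)$, with the following properties.

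(i). (Differential equation) $\ddc T_f(\ov\Xi)=\ch_g(\ov E)-\ov f_\flat\ch_g(\ov F)$.

(ii). (Anomaly formulae) For a distinguished triangle $\varepsilon:F_1\to F_2\to F_3$ and $\ov\Xi_j=(\ov f,\ov F_j,\ov E_j)$,
\[
T_f(\ov\Xi_1)-T_f(\ov\Xi_2)+T_f(\ov\Xi_3)=\cht(f_*\varepsilon)-\ov f_\flat\cht(\varepsilon).
\]
For two metrics on $f$,
\[
T_f(\ov f_2,\ov F,\ov E)-T_f(\ov f_1,\ov F,\ov E)=f_{g*}\big(\Tdt(\ov f_1,\ov f_2)\ch_g(\ov F)\big).
\]

(iii). (Twisting) $T_f(\ov\Xi\otimes\C_\zeta)=\zeta\,T_f(\ov\Xi)$.
\end{defn}

By (ii), the value of $T_f$ on $F$ for one choice of metrics determines its value for all choices. We omit the metrics when they are clear.

\begin{defn}
A \emph{theory of equivariant torsion classes} is a family of torsion functions $T_f$, one for each morphism, with the following properties.

(iv). (Functoriality) If $u:Y'\to Y$ is transversal to $f$ and $f'$ is the base change of $f$, then $u_g^*T_f(\ov\Xi)=T_{f'}(u^*\ov\Xi)$.

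(v). (Projection formula) For $M\in D(Y)$,
\[
T_f(\ov f,\ov F\otimes f^*\ov M,\ov E\otimes\ov M)=T_f(\ov f,\ov F,\ov E)\ch_g(\ov M).
\]

(vi). (Transitivity) For $l:Y\to Z$ and $E'=l_*E$,
\[
T_{lf}(\ov l\circ\ov f,\ov F,\ov E')=T_l(\ov l,\ov E,\ov E')+\ov l_\flat T_f(\ov f,\ov F,\ov E).
\]
The theory is \emph{homogeneous} if it also satisfies the condition of \cite{BL,T1}:

(vii). (Homogeneity) $T_s(K(\ov N))\Td_g(\ov Q)$ vanishes outside $P_0$, and on $P_0$ it is of type $(r-1,r-1)$, where $r={\rm rk}\,N_g$.
\end{defn}

The non-equivariant result which we use is the following. We have rescaled the classes to agree with our normalization of $\ddc$.

\begin{thm}[{\cite[Section 7]{BFL2}}]
If $\Gamma$ is the trivial group, there is a homogeneous theory $T^0$.
\end{thm}

For any $\Gamma$, the formula $T^0(\ov f,\ov F,\ov E)=\sum_\zeta\zeta\,T^0(\ov f,\ov F_\zeta,\ov E_\zeta)$ then defines a theory on the manifolds with trivial action.

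\begin{lem}\label{formal}
(a). Given torsion functions $T_f$ and $T_l$, the right-hand side of (vi) defines a torsion function $T_l*T_f$ for $lf$. The operation $*$ is associative and preserves the properties (iv) and (v).

(b). For torsion functions, the difference between the two sides of (iv), (v) or (vi) is a cohomology class which does not depend on the metrics. It is an $\RR$-linear function of $[F]\in K_0(X)$, and in (v) also of $[M]\in K_0(Y)$. The same is true of the difference of two torsion functions for $f$.
\end{lem}
\begin{proof}
One substitutes (i), (ii) and (iii) and uses the additivity of Bott-Chern classes. The terms cancel directly except in two cases, where \eqref{parts} is needed. First, replace $\ov l_1$ by $\ov l_2$ and put $\alpha=\Tdt(\ov l_1,\ov l_2)$. The right-hand side of (vi) changes by
\[
l_{g*}\big(\alpha\ch_g(\ov E)-\ddc\alpha\cdot T_f(\ov\Xi)\big)=l_{g*}\big(\alpha\,\ov f_\flat\ch_g(\ov F)\big),
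\]
as (ii) requires for $lf$. Secondly, let $\varepsilon$ be a triangle in the variable $M$. The alternating sum of the three differences in (v) is
\[
\cht(\varepsilon)\,\ddc T_f(\ov\Xi)-T_f(\ov\Xi)\,\ddc\cht(\varepsilon)=0.\qedhere
\]
\end{proof}

Consequently each of these identities can be checked on generators of $K_0(X)_\rho$, with metrics of our choice. To \emph{define} a torsion function on generators one must also control $K_1$.

\begin{lem}\label{ext}
Let $\Phi:\EE\to\Coh(X)$ be one of the functors of Lemmas~\ref{conc} and~\ref{FM}, and let $f$ be a morphism with source $X$. Suppose that classes $T_f(\Phi(\eta))$ are given for $\eta\in\EE$, and that they satisfy (i), (iii), and (ii) for changes of metrics and for exact sequences in $\EE$. Then they extend uniquely to a torsion function for $f$.
\end{lem}
\begin{proof}
Let $U$ be the space in which $T_f$ takes its values. For $F\in D(X)$, let $\mathcal T(F)$ be the set of $U$-valued functions of the three metrics which obey the anomaly formulae for changes of metrics. This is a $U$-torsor. For a distinguished triangle, the first formula in (ii) gives an isomorphism $\mathcal T(F_1)+\mathcal T(F_3)\cong\mathcal T(F_2)$. By Section 2 (a), $\mathcal T$ is a determinant functor from $D(X)$ to the Picard groupoid of $U$-torsors.

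Every determinant functor on $D(X)$ factors through a universal Picard groupoid of virtual objects. Its $\pi_0$ and $\pi_1$ are the groups $K_0$ and $K_1$ of the heart $\Coh(X)$; see \cite[Section 4]{De} and \cite[Theorem 5.2, Corollary 5.3]{Br}. We obtain a homomorphism $K_1(X)\to U$. It is $\RR$-linear, because twisting by $\C_\zeta$ multiplies all Bott-Chern classes by $\zeta$. It vanishes on $K_1(\EE)$, because the given classes trivialize $\mathcal T\circ\Phi$. Since $K_1(\EE)_\rho=K_1(X)_\rho$ and $U=U_\rho$, it is zero.

The torsor of a virtual object therefore depends, up to a canonical isomorphism, only on its class in $K_0(X)$. The union of these torsors is an extension of $\RR$-modules
\[
0\to U\to\widehat K\to K_0(X)\to0,
\]
and its $\RR$-linear splittings are exactly the assignments which satisfy (ii) and (iii). A splitting is a retraction onto $U=U_\rho$, so the splittings are unchanged by localization at $\rho$. As $K_0(\EE)_\rho=K_0(X)_\rho$, the given splitting over $K_0(\EE)$ comes from a unique splitting over $K_0(X)$. Finally, the difference of the two sides of (i) is an $\RR$-linear function on $K_0(X)$ with values in a complex vector space. It vanishes on $K_0(\EE)$, hence everywhere.
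\end{proof}

\section{Concentration formula}
In this section and the next, all manifolds are linear. Let $i:X\to Y$ be a closed immersion with hermitian normal bundle $\ov N$. The functor $\iota_Y^*i_*:D(X)\to D(Y_g)$ is the integral transform with kernel
\[
\KK=(i\times\iota_Y)^*\OO_{\Delta_Y}\in D(X\times Y_g).
\]
If $j:X_g\to X\times Y_g$ is the diagonal map, then
\begin{equation}\label{excess}
\mathcal H^{-k}(\KK)=j_*\wedge^kN_\perp^\vee .
\end{equation}
To see this, choose local coordinates $(x,a,b,c)$ on $Y$ in which $g$ is linear, with $X=\{b=c=0\}$ and $Y_g=\{a=c=0\}$. In the coordinates $(x,a;x',b')$ on $X\times Y_g$, the complex $\KK$ is the Koszul complex of $(x-x',a,-b',0)$. It is thus a resolution of $j_*\OO$, tensored with $\wedge^\bullet N_\perp^\vee$ with the zero differential. These local identifications glue equivariantly: $\mathcal H^{-1}$ is canonically the kernel of $T^*Y\to T^*X\oplus T^*Y_g$ along $X_g$, and the Tor algebra is its exterior algebra.

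The truncations of $\KK$ give a functorial filtration of $\iota_Y^*i_*F$ with graded pieces $E_k[k]$, where $E_k=i_{g*}(\iota_X^*F\otimes\wedge^kN_\perp^\vee)$. Choose metrics on the $E_k$, give $E=i_*F$ the induced metric, and take $\ov{Ti}=\ov N[-1]$. We define
\begin{equation}\label{Tc}
T^c_i(\ov i,\ov F,\ov E)=\sum_k(-1)^k\,T^0\big(\ov{i_g},\ \iota_X^*\ov F\otimes\wedge^k\ov N_\perp^\vee,\ \ov E_k\big),
\end{equation}
and we extend this to other metrics by (ii). For Bismut's currents in finite order, formulae of this kind are found in \cite[Section 9]{T1} and \cite[Section 3]{T2}.

We put $e_X=T^c_{\iota_X}$. Let $\ov\eta$ be a bundle on $X_g$. The cohomology sheaves of $\iota_X^*\iota_{X*}\eta$ are the bundles $\ov\eta\otimes\wedge^k\ov N_X^\vee$. We call the metric which they induce on $\iota_{X*}\eta$ the \emph{standard} metric. For this metric $e_X(\eta)=0$.

\begin{prop}\label{imm}
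The $T^c_i$ are torsion functions satisfying (iv), (v) and (vii). Moreover $T_i^c*e_X=e_Y*T^0_{i_g}$.
\end{prop}
\begin{proof}
Property (i) follows from the formula for $\Td_g^{-1}(\ov N)$ in Section 2, and (iii) is clear. The first anomaly formula follows from that of $T^0$ and from the $3\times3$ diagrams formed by a triangle and the truncations of $\KK$.

We shall use the following remark twice. An exact sequence of hermitian bundles without fixed part filters the exterior powers of the dual of its middle term. The alternating sum of the Bott-Chern classes of these filtrations is the secondary class of $\lambda=\Td_g^{-1}$, since it satisfies the three axioms which characterize that class \cite[Theorem 2.2]{T1}. Applied to two metrics on $N_\perp$, this shows that \eqref{Tc} is consistent with the second anomaly formula.

Property (v) is clear when $M$ is a vector bundle, and this case suffices. For (iv), let $u$ be transversal to $i$, and let $u':X'\to X$ be its base change. The functor $u_g^*\iota_Y^*i_*\cong\iota_{Y'}^*i'_*u'^*$ has the kernel
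\[
(1\times u_g)^*\KK\cong(u'\times1)_*\KK'.
\]
Both operations in this formula send the sheaves \eqref{excess} to sheaves. For the first this follows from transversality, and for the second from the fact that $X'_g\to X\times Y'_g$ is a closed immersion. So both filtrations are given by the truncations of this kernel, and their graded pieces are identified by $N'=u'^*N$. Thus (iv) follows from (iv) for $T^0$.

For (vii), the Koszul complex is orthogonally split on $\PP(N)$, so $T^c_s(K(\ov N))$ vanishes outside $P_0$. On $P_0$ it is the orthogonal sum over $k$ of the Koszul complex of $\ov N_g$ tensored with $\pi^*\wedge^k\ov N_\perp^\vee[k]$. Hence on $P_0$
\begin{equation}\label{kos}
T_s^c(K(\ov N))=T^0(K(\ov N_g))\,\lambda(\pi^*\ov N_\perp).
\end{equation}
Since $\ov Q_\perp=\pi^*\ov N_\perp$ there, (vii) follows from (vii) for $T^0$.

It suffices to check the last identity on a bundle $\ov\eta$ on $X_g$. The complex $\iota_Y^*i_*\iota_{X*}\eta$ has the cohomology sheaves $i_{g*}(\eta\otimes\wedge^nN_Y^\vee)$. For a metric induced from these sheaves, the projection formula for $T^0$ gives
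\begin{equation}\label{right}
(e_Y*T^0_{i_g})(\eta)=\sum_n(-1)^n\,T^0_{i_g}(\ov\eta\otimes\wedge^n\ov N_Y^\vee).
\end{equation}
Giving $\iota_{X*}\eta$ its standard metric, we get from \eqref{Tc}
\begin{equation}\label{left}
(T_i^c*e_X)(\eta)=\sum_{k,m}(-1)^{k+m}\,T^0_{i_g}(\ov\eta\otimes\wedge^m\ov N_X^\vee\otimes\wedge^k\ov N_\perp^\vee).
\end{equation}
In the coordinates above $\KK$ is the direct sum of its shifted cohomology sheaves. So the filtration by its truncations has zero connecting maps, and it filters $\wedge^nN_Y^\vee$ by the number of factors $dc$. This is the filtration defined by
\[
0\to N_X\to N_Y|_{X_g}\to N_\perp\to0 .
\]
By Section 2 (b), we can use the same metric on the direct image in \eqref{right} and \eqref{left}. By (ii) for $T^0$ and the remark above, the two expressions then differ by the contribution of the secondary class of $\Td_g^{-1}$ for this sequence. This is the term which (ii) prescribes for the passage from $\ov{\iota_Y}\circ\ov{i_g}$ to $\ov i\circ\ov{\iota_X}$.
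\end{proof}

\begin{thm}\label{exist}
For each morphism $f:X\to Y$ of linear manifolds there is a unique torsion function $T_f^h$ such that
\begin{equation}\label{def}
T^h_f*e_X=e_Y*T^0_{f_g}.
\end{equation}
These functions form a homogeneous theory, which is given on closed immersions by the concentration formula \eqref{Tc}.
\end{thm}
\begin{proof}
Equation \eqref{def} prescribes $T^h_f(\iota_{X*}\eta)=(e_Y*T^0_{f_g})(\eta)-\ov f_\flat e_X(\eta)$. By (ii) this does not depend on the metrics on $\eta$ and $\iota_X$, and it satisfies the hypotheses of Lemma~\ref{ext}. So $T^h_f$ exists and is unique. By Proposition~\ref{imm} it equals $T^c_f$ for closed immersions, whence (vii). Property (vi) follows from uniqueness and from
\[
T^h_l*T^h_f*e_X=T^h_l*e_Y*T^0_{f_g}=e_Z*T^0_{l_g}*T^0_{f_g}=e_Z*T^0_{(lf)_g}.
\]
Property (v) holds for $e_X$, $e_Y$ and $T^0$. It therefore holds for $T_f^h$ on the generators $\iota_{X*}\eta$, and so in general.

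To prove (iv), factor $f$ as a closed immersion $X\to P\times Y$, with $P=\PP(V)$, followed by the projection $p$. If $u$ is transversal to $f$, then $1\times u$ is transversal to the immersion. By Lemma~\ref{formal} (a) it remains to treat $p$. By Lemma~\ref{diag} (i) it is enough to show that
\begin{equation}\label{prod}
T^h_p(\ov F\boxtimes\ov M)=T^h_{P\to{\rm pt}}(\ov F)\ch_g(\ov M).
\end{equation}
As in Lemma~\ref{formal}, the difference is bilinear and independent of the metrics. So we may take $F=\iota_{P*}\eta$ and $M=\iota_{Y*}\kappa$, with their standard metrics. The product metric on $\iota_{P\times Y*}(\eta\boxtimes\kappa)$ is again standard, and all the terms $e$ in \eqref{def} vanish. Hence the left-hand side of \eqref{prod} is
\[
\lambda(\ov N_Y)\,T^0_{p_g}(\ov\eta\boxtimes\ov\kappa)=T^0_{P_g\to{\rm pt}}(\ov\eta)\cdot\lambda(\ov N_Y)\ch_g(\ov\kappa).
\]
By \eqref{def} for $P\to{\rm pt}$, this is the right-hand side.
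\end{proof}

\section{Classification of theories on linear manifolds}
\begin{defn}\label{genus}
An \emph{equivariant additive genus} is a family $S=(S_\zeta)$ of elements of $\C[[x]]$, indexed by the unitary characters of $\Gamma$. For an equivariant hermitian vector bundle $N$ on $X$, the class $S(N)\in H(X_g)$ is the sum of the $S_\zeta(x)$ over all $\zeta$ and all Chern roots $x$ of $N_\zeta$. We put $S(Tf)=S(TX)-f_g^*S(TY)$.
\end{defn}

Let $i:X\to Y$ be a closed immersion with normal bundle $N$. Let $W$ be the blowing up of $Y\times\PP^1$ along $X\times\{\infty\}$, and let $w:X\times\PP^1\to W$ be the natural immersion. The fibre over $\infty$ is the union of $P=\PP(N\oplus\OO)$ and the blowing up $\widetilde Y$ of $Y$ along $X$. The inclusions of $Y\times\{0\}$, $P$ and $\widetilde Y$ are transversal to $w$. The corresponding base changes of $w$ are $i$, $s$ and the empty immersion.

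\begin{lem}\label{cone}
If $\delta\in H(W_g)$ vanishes on $(\widetilde Y)_g$, then $\delta|_{Y_g\times\{0\}}=i_{g*}\pi_{g*}(\delta|_{P_0})$.
\end{lem}
\begin{proof}
The deformation to the normal cone of $i_g$ is a submanifold of $W_g$. Its fibre over $0$ is $Y_g$. Its fibre over $\infty$ is the sum of $P_0$ and a divisor contained in $(\widetilde Y)_g$. The two fibres are cohomologous. We multiply their classes by $\delta$ and push forward to $Y_g$.
\end{proof}

\begin{thm}\label{linear}
Every theory on linear manifolds has the form
\[
T^S_f(\ov\Xi)=T^h_f(\ov\Xi)+f_\flat\big(S(Tf)\ch_g(F)\big)
\]
for a unique genus $S$. Every $S$ gives a theory, and $T^S$ is homogeneous if and only if $S=0$.
\end{thm}
\begin{proof}
The additivity of $S$ and the equality $\ch_g(f_*F)=f_\flat\ch_g(F)$, which follows from (i), show that $T^S$ is a theory. We have
\[
\big(T^S_s-T^h_s\big)(K(\ov N))\,\Td_g(Q)=-s_{g*}S(N).
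\]
This class has only components of type $(p,p)$ with $p\ge{\rm rk}\,N_g$, and $s_{g*}$ is injective. So $T^S$ determines $S$, and it is homogeneous only for $S=0$.

Now let $T$ be any theory. By Lemma~\ref{formal}, $D_f=T_f-T_f^h$ is an $\RR$-linear map $K_0(X)\to H(Y_g)$, and these maps satisfy (iv), (v) and (vi).

\emph{Closed immersions.} By (iv), the class $D_s(\OO_X)$ vanishes on $\PP(N)_g$. By the projective bundle theorem it equals $s_\flat C(N)$ for a unique $C(N)\in H(X_g)$. By (iv) again, $C(N)$ commutes with all pull-backs, and by (v) we have $D_s(F)=s_\flat(C(N)\ch_g(F))$. Applying Lemma~\ref{cone} to $\delta=D_w(F\boxtimes\OO_{\PP^1})$, we get for every closed immersion
\[
D_i(F)=i_\flat\big(C(N)\ch_g(F)\big).
\]

\emph{The class $C$ is a genus.} Apply (vi) to the successive zero sections
\[
X\to\PP(N\oplus\OO)\to\PP(N\oplus\OO)\times_X\PP(N'\oplus\OO).
\]
The composition has a retraction, so its direct image is injective, and we find $C(N\oplus N')=C(N)+C(N')$. To compute $C$ we may restrict to $X_g$ and treat each $N_\zeta$ separately. An extension deforms over $\PP^1$ to a direct sum, so by the splitting principle it suffices to consider $L\otimes\C_\zeta$, where $L$ is a line bundle with trivial action.

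The values of $C(\OO(-1)\otimes\C_\zeta)$ on projective spaces define a power series $C_\zeta$ in $x=c_1(\OO(-1))$. For $m>\dim X_g$, its value on $\PP(L\oplus\OO^m)$ has the form $\sum_{k\le m}a_kx^k$ with $a_k\in H(X_g)$. Restriction to $\PP(\OO^m)$ shows that $a_k$ is the $k$-th coefficient of $C_\zeta$ for $k<m$. Restriction to $\PP(L)$ then gives $C(L\otimes\C_\zeta)=C_\zeta(c_1(L))$.

\emph{Projections.} Put $S=-C$ and replace $D$ by $T-T^S$. Then $D$ vanishes on closed immersions. Let $P=\PP(V)$. Apply (vi) to the diagonal $P\to P\times P$ followed by the second projection. By (iv), (v) and Lemma~\ref{diag} (i),
\begin{equation}\label{trick}
0=\sum_k(-1)^kD_{P\to{\rm pt}}(\OO(-k))\,\ch_g(\wedge^kQ^\vee).
\end{equation}
By Lemma~\ref{diag} (ii) all the coefficients vanish. By (iv), (v) and Lemma~\ref{diag} (i), $D$ vanishes for every projection $P\times Y\to Y$. By (vi) it vanishes for every morphism.
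\end{proof}

\section{Classification of theories on all projective manifolds}
In this section $\Gamma=\Z$. Let $\psi:(A,t)\to(A',t')$ be an isogeny of elementary varieties with $\psi(t)=t'$, and let $L$ be a flat line bundle on $A$. Up to isomorphism there are $\deg\psi$ flat line bundles $L'$ on $A'$ with $\psi^*L'\cong L$ equivariantly, and $\psi_*L$ is their direct sum.

\begin{defn}\label{dist}
A \emph{distribution} attaches a number $d(L)\in\C$ to each isomorphism class of flat line bundles on each elementary variety, in such a way that
\[
d(L\otimes\C_\zeta)=\zeta\,d(L)\qquad\text{and}\qquad d(L)=\sum_{\psi^*L'\cong L}d(L')
\]
for all $\zeta\in\C^*$ and all isogenies $\psi$ as above.
\end{defn}

We use analytic torsion only to fix an origin. Suppose first that $g$ preserves the flat metrics on $L$. Choose such a metric and a flat K\"ahler metric on $A$. Let $Z_q(z)$ be the trace of $g\,\Box^{-z}$ on the $L$-valued $(0,q)$-forms orthogonal to the harmonic ones. For the $L^2$-metric on $H_L$ put
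\[
\tau_0(L,\ov H_L)=\sum_q(-1)^{q+1}q\,Z_q'(0).
\]
Extend this to all metrics on $H_L$ by (ii), and to all flat line bundles by (iii). As $A_g=\emptyset$, the anomaly formula \cite[Theorem 2.13]{Ma} shows that the result does not depend on the metrics chosen on $A$ and $L$. If the metric on $A$ is pulled back from $A'$, then $\psi$ identifies the Dolbeault complexes of $L$ and $\bigoplus L'$ isometrically and equivariantly. Hence $\tau=\tau_0$ satisfies
\begin{equation}\label{rel}
\tau\Big(L,\bigoplus\ov H_{L'}\Big)=\sum\tau(L',\ov H_{L'}).
\end{equation}
So the functions $\tau(L,\ov H_L)$ which satisfy (ii) for changes of metrics, (iii) and \eqref{rel} are exactly the $\tau_0+d$, where $d$ is a distribution.

\begin{thm}\label{nonlinear}
Let $T$ be a theory on linear manifolds. For each distribution $d$ there is a unique extension of $T$ to all manifolds such that $T_{A\to{\rm pt}}(L)=\tau_0(L)+d(L)$ for all flat line bundles on elementary varieties. Every extension is obtained in this way.
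\end{thm}
\begin{proof}
In any theory, (vi) and (iv) show that the inclusion of an open and closed submanifold has zero torsion for the obvious metrics. We may therefore suppose that $\Gamma$ permutes transitively the components of the source and of the target of $f:X\to Y$. If $Y$ is non-linear, then $Y_g=\emptyset$ and $T_f=0$. So let $Y$ be linear and $X$ non-linear. Since $X_g=\emptyset$, only the metric on $E$ matters. By Lemma~\ref{dich} there is a morphism $a:X\to A$ to an elementary variety. Let $p:A\times Y\to Y$ be the projection.

\emph{Uniqueness.} For any extension put $\tau=T_{A\to{\rm pt}}$. Then (vi) gives \eqref{rel}, so that $\tau-\tau_0$ is a distribution. By (iv), (v) and (vi) we have
\begin{gather}
T_p(L\boxtimes M,\ \ov H_L\otimes\ov M)=\tau(L,\ov H_L)\ch_g(M),\label{gen}\\
T_f(F,\ov E)=T_p\big((a,f)_*F,\ov E\big).\label{push}
\end{gather}
By Lemma~\ref{FM}, these formulae determine $T_f$.

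\emph{Construction.} Conversely let $\tau=\tau_0+d$, and take \eqref{gen} as a definition on the category $\EE$ of Lemma~\ref{FM}. By \eqref{chi}, both sides of (i) vanish, and so do both sides of (ii) for an exact sequence or a change of metric in the variable $M$. Lemma~\ref{ext} gives a torsion function $T_p$. By linearity, \eqref{gen} holds for all $L$ and all $M\in D(Y)$. Then \eqref{push} defines a torsion function for $f$, which we call $T^a_f$ for the moment.

For $v:X'\to X$, and for $l:Y\to Z$ with $Z$ linear, we have
\begin{equation}\label{two}
T^{av}_{fv}(F)=T^a_f(v_*F),\qquad T^a_{lf}=T_l*T^a_f .
\end{equation}
The first identity holds by definition. It reduces the second to the case $f=p$ and $F=L\boxtimes M$. There $T_l(\ov H_L\otimes\ov M)=\ch_g(H_L)T_l(\ov M)=0$ by (v) and \eqref{chi}, so both sides equal $\tau(L,\ov H_L)\ch_g(l_*M)$. In the same way (iv) and (v) reduce to $f=p$ and $F=L\boxtimes M$, where they are evident from \eqref{gen}. The identities \eqref{two} are all the new cases of (vi). It only remains to prove that $T^a_f$ does not depend on $a$. Let $a_1,a_2$ be morphisms to $(A_1,t_1)$, $(A_2,t_2)$.

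\emph{First case: $a_2=\psi a_1$ for an isogeny $\psi$.} By \eqref{two} we may assume $X=A_1\times Y$ and $F=L\boxtimes M$. The assertion is then \eqref{rel}.

\emph{Second case: $(A_1,t_1)=(A_2,t_2)=(A,t)$.} Let $A^0$ be the variety $A$ with the trivial action, which is linear. Then $a_2-a_1$ is a morphism to $A^0$, and $f$ factors through $A^0\times Y$. By the second identity in \eqref{two} we may assume that $a_2=a_1+\phi f$ for some $\phi:Y\to A^0$. By the first we may assume that $X=A\times Y$, that $(a_1,f)$ is the identity, and that $(a_2,f)$ is the automorphism $\sigma(x,y)=(x+\phi(y),y)$. By Lemma~\ref{FM} and (v), it suffices to consider $F=L\boxtimes\OO_Y$.

The inverse image of $L$ under the difference map $A\times A^0\to A$ is $L\boxtimes L^{-1}$, with the trivial action on the second factor. Indeed the two equivariant structures differ by a constant, and they agree on $A\times\{0\}$. Thus $\sigma_*F\cong L\boxtimes\phi^*L^{-1}$, and $\ch_g(\phi^*L^{-1})=1$. If $H_L=0$, both torsion functions take the value $\tau(L)$. Otherwise $L=\OO\otimes\C_\zeta$, and the two identifications of $E$ with $H_L\otimes\OO_Y$ differ by the automorphism which $\sigma$ induces. This is the identity on cohomology sheaves, because $\sigma$ is a translation on each fibre. By Section 2 (b), the two values agree again.

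\emph{General case.} Let $B\subset A_1\times A_2$ be the Zariski closure of $\Z(t_1,t_2)$. It maps onto both factors.

Suppose that $B=A_1\times A_2$. By \eqref{two} and Lemma~\ref{FM} we may assume $X=B\times Y$ and $F=L_1\boxtimes L_2\boxtimes M$. Give $E=H_{L_1}\otimes H_{L_2}\otimes M$ a product metric. Then
\[
T^{a_1}_f(F)=\tau(L_1,\ov H_{L_1})\ch_g(H_{L_2})\ch_g(M)=0,
\]
and likewise $T^{a_2}_f(F)=0$.

Otherwise $A=(A_1\times A_2)/B$ is non-zero. The maps $\psi_1(x)=(x,0)$ and $\psi_2(y)=(0,-y)$ from $A_1$ and $A_2$ to $A$ are surjective, so they are isogenies. They satisfy $\psi_1(t_1)=\psi_2(t_2)$. The first two cases give
\[
T_f^{a_1}=T_f^{\psi_1a_1}=T_f^{\psi_2a_2}=T_f^{a_2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i), (ii) and (iii)]
Let $T^{S,d}$ be the extension of $T^S$ defined by $d$. For finite $\Gamma$ there is nothing to extend, and $d=0$. Homogeneity is a condition on linear manifolds only. So (i) and (ii) follow from Lemma~\ref{dich} and Theorems~\ref{linear} and~\ref{nonlinear}. A submanifold of a linear manifold is linear, so $d$ has no effect on closed immersions.

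Finally, fix an isogeny class of simple abelian varieties. Put $d(L)=\zeta$ if $A$ belongs to this class and $L\cong\OO\otimes\C_\zeta$, and put $d(L)=0$ in all other cases. If $L\cong\OO\otimes\C_\zeta$, then exactly one of the $L'$ is trivial as a line bundle, and it is $\OO\otimes\C_\zeta$. If $L$ is non-trivial as a line bundle, so are all the $L'$. Hence $d$ is a distribution. Different isogeny classes give linearly independent distributions.
\end{proof}

\section{Comparison with the analytic constructions}
We now prove Theorem~\ref{main} (iv). In this section all bundles are equivariant hermitian vector bundles. Given finitely many of them, the action of $\Gamma$ extends to a compact Lie group, and we take all resolutions equivariant under this group. The results of \cite{Bi,BM,KR,Ma} then apply.

Let $i:X\to Y$ be a closed immersion, and let $\ov\xi.$ be a resolution of $i_*\ov\eta$ whose metrics satisfy Bismut's assumption (A) with respect to $\ov\eta$ and $\ov N$. Such metrics exist \cite[Proposition 3.5]{Bi}. We use the following properties of Bismut's current $T_g(\ov\xi.)$.

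(B1). The class of $-T_g(\ov\xi.)$ satisfies (i) and (iv), and it is the Bott-Chern class of $\ov\xi.$ if $X=\emptyset$. It satisfies the first anomaly formula for exact sequences of resolutions. See \cite[Section VI]{Bi} and \cite[Corollary 3.10, Theorem 3.14]{KR}.

(B2). On the Koszul resolution of $s_*\ov\eta$, this class vanishes outside $P_0$. On $P_0$ it is the product of $\ch_g(\pi^*\ov\eta)$ and the right-hand side of \eqref{kos}. This is \cite[Lemma 3.15]{KR}, combined with the non-equivariant comparison in \cite[Section 9]{BL}.

\begin{prop}\label{bis}
We have $T^{0,d}_i(\ov i,\ov\eta,\ov\xi.)=-T_g(\ov\xi.)$.
\end{prop}
\begin{proof}
We may assume that $Y$ is linear. By (B1) the difference of the two sides is a cohomology class, compatible with transversal pull-backs and zero if $X=\emptyset$. It does not depend on $\ov\xi.$, since any two resolutions are quotients of a third. By (B2) it vanishes for zero sections. We apply Lemma~\ref{cone} to the difference attached to $w$ and $\ov\eta\boxtimes\OO_{\PP^1}$.
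\end{proof}

Let $f$ be a submersion, let $\omega$ be an invariant K\"ahler form on $X$, and let $\ov\eta$ be \emph{acyclic}, that is, without higher direct images. We use the following properties of Ma's form $T_g(\omega,\ov\eta)$.

(M1). With the $L^2$-metric on $f_*\eta$, it satisfies (i), and (ii) for changes of metrics \cite[Theorems 2.12, 2.13]{Ma}. By (ii) it defines a class $T^{\rm an}_f(\ov f,\ov\eta,\ov E)$ for arbitrary metrics. By its definition it satisfies (iv), and (v) for vector bundles.

(M2). Suppose that $\Gamma$ acts trivially on $Y$ and that $f=p\circ i$, with $i$ a closed immersion and $p$ a submersion. If $\ov\xi.$ is a resolution as above by acyclic bundles, the theorem of Bismut and Ma \cite{BM} reads
\[
T^{\rm an}_f(\ov p\circ\ov i,\ov\eta,p_*\ov\xi.)=\sum_k(-1)^kT^{\rm an}_p(\ov p,\ov\xi_k,p_*\ov\xi_k)-\ov p_\flat T_g(\ov\xi.)-f_\flat\big(R_g(N)\ch_g(\eta)\big).
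\]
For $X=\emptyset$ this is (ii) for exact sequences of acyclic bundles.

(M3). If $Y$ is a point, $T^{\rm an}_f$ is the equivariant Ray-Singer torsion. It is then defined for all $\ov\eta$, and it satisfies (ii) for all exact sequences of bundles \cite{Bi}. Moreover let $a:X\to A$ be a submersion such that the $R^qa_*\eta$ are locally free. By \cite[Theorem 3.1]{Ma}, the logarithms at $g$ of the equivariant Quillen metrics of $\eta$ and of $\sum(-1)^qR^qa_*\eta$ differ by integrals over $X_g$ and $A_g$. In particular they agree if $A_g=\emptyset$.

\begin{thm}
The equality $T^{\rm an}_f(\eta)=T^{R_g,0}_f(\eta)$ holds if $X$ is linear and $\eta$ is acyclic. It holds for all $X$ and $\eta$ if $Y$ is a point.
\end{thm}
\begin{proof}
The difference $\Delta_f(\eta)$ is a cohomology class, independent of the metrics and additive in exact sequences.

Let $X$ be linear and $\eta$ acyclic. After base change to $Y_g$, we may assume that the action on $Y$ is trivial. Choose a factorization $X\stackrel{i}{\to}P\times Y\stackrel{p}{\to}Y$, with $P=\PP(V)$. Suppose that $i_*\eta$ has a resolution by bundles $\OO(-k)\boxtimes M_k$ with $0\le k<\dim V$. These bundles are acyclic. Comparing (M2) with (vi) and Proposition~\ref{bis}, we get
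\[
\Delta_f(\eta)=\sum_k(-1)^k\Delta_{P\to{\rm pt}}(\OO(-k))\ch_g(M_k).
\]
Apply this first to the identity of $P_g$, embedded diagonally in $P\times P_g$, with the resolution of Lemma~\ref{diag}. Both torsions vanish for the identity. As in \eqref{trick}, it follows that all the $\Delta_{P\to{\rm pt}}(\OO(-k))$ vanish.

If $i_*\eta$ is regular relative to $p$, in the sense of Castelnuovo and Mumford, it has the canonical resolution of \cite[Section 8]{Q}. This has the required form, and the $M_k$ are locally free because $i_*\eta$ is flat over $Y$. So $\Delta_f(\eta)=0$ in this case. In general, the inclusion $\OO(-m)\subset V_m:={\rm Sym}^mV$ gives an exact Koszul complex
\[
0\to\eta\to\eta(m)\otimes V_m\to\eta(2m)\otimes\wedge^2V_m\to\cdots\to0 .
\]
For large $m$ all the terms after $\eta$ are regular, so $\Delta_f(\eta)=0$. If $Y$ is a point, (M3) shows that this argument applies to every $\eta$.

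Finally let $Y$ be a point, and let $X$ admit a morphism $a$ to an elementary variety $(A,t)$. A proper Zariski closed subset of $A$ which is invariant under $t$ is empty. Hence $a$ is a submersion and the $R^qa_*\eta$ are locally free. By (M3) and (vi),
\[
\Delta_f(\eta)=\sum_q(-1)^q\Delta_{A\to{\rm pt}}(R^qa_*\eta).
\]
By Lemma~\ref{FM}, each $R^qa_*\eta$ is an iterated extension of flat line bundles. On these $\Delta$ vanishes, since $d=0$.
\end{proof}

\end{document}
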